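\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Descendant-homogeneous digraphs with a prescribed descendant set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\def\Aut{{\rm Aut}}
\def\desc{{\rm desc}}
\def\anc{{\rm anc}}
\def\out{{\rm out}}
\def\C{\mathcal{C}}
\def\B{\mathcal{B}}
\def\N{\mathbb{N}}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\Gamma$ be a rooted digraph of finite out-valency, without directed cycles, whose automorphism group has boundedly many orbits on the spheres about the root. We classify the countable descendant-homogeneous digraphs with descendant set $\Gamma$. A connected one is determined by $\Gamma$ and the number of vertices sharing an out-neighbourhood. This covers all distance transitive, and so all highly arc transitive, examples of finite out-valency. If $\Gamma$ is tree-like and the number of orbits is unbounded, or if $\Gamma$ is the $\aleph_0$-valent tree, we show that there are continuum many examples.
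\end{abstract}

\section{Introduction}
\subsection{Background}

Descendant-homogeneity was introduced by Amato and Truss \cite{AT}. It is the form of homogeneity in which finite subdigraphs are replaced by finite unions of descendant sets. In a vertex transitive digraph all descendant sets are copies of one rooted digraph $\Gamma$, and the basic problem is to list the countable descendant-homogeneous digraphs belonging to a given $\Gamma$.

Amato, Evans and Truss \cite{AET} solved this problem for the $q$-valent rooted tree $T_q$, where $2\le q<\infty$. The answer consists of the digraph obtained by the method of Evans \cite{E}, together with an infinite sequence of digraphs from \cite{AT}. They also constructed one example for each member of a large class of tree-like digraphs $\Gamma$, which includes those studied by Amato \cite{A}. Later, Amato and Evans \cite{AE} developed a structure theory for the descendant sets of distance transitive digraphs of finite out-valency, and showed that only countably many occur. Examples which map homomorphically onto $\mathbb Z$, and whose descendant sets have one end, are investigated in \cite{AT}. We know of no earlier classification for a descendant set which is not a tree.

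Our main result, Theorem \ref{main}, gives the classification for every $\Gamma$ of finite out-valency, without directed cycles, such that $\Aut(\Gamma)$ has a bounded number of orbits on the spheres about the root. No resemblance to a tree is assumed. In particular we obtain all the distance transitive descendant-homogeneous digraphs of finite out-valency (Corollary \ref{dt}). This contrasts with the continuum many primitive, highly arc transitive digraphs with a common descendant set which were constructed by Emms and Evans \cite{EE}.

Two further results show that the hypotheses are needed. Among tree-like $\Gamma$, the bound on orbits is the exact dividing line: whenever it fails there are continuum many examples (Theorem \ref{wild}). There are also continuum many when $\Gamma$ is the tree of countably infinite valency (Theorem \ref{infinite}), so the classification in \cite{AET} does not extend to $q=\aleph_0$.

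The proof of the classification differs from that in \cite{AET}, which proceeds by induction on the number of generators. We delete finitely many vertices from a finitely generated digraph, embed what remains in $\Gamma$, and then restore the deleted vertices one at a time. Section 2 contains the statements, Section 3 proves uniqueness, and Section 4 gives the constructions.

\subsection{Notation and Terminology}

Digraphs are countable, subdigraphs are induced, and connectedness refers to the underlying graph. We write $\out(u)$ for the set of out-neighbours of $u$, and $d(u,v)$ for the length of a shortest directed path from $u$ to $v$. For a set $X$ of vertices, $\desc(X)$ is the set of vertices reachable from $X$ by a directed path, possibly of length zero. Dually, $\anc(X)$ is the set of \emph{ancestors} of $X$, the vertices from which $X$ can be reached.

A subdigraph $X$ of $A$ is \emph{closed}, written $X\le A$, if $\desc(X)=X$. It is \emph{finitely generated} (f.g.) if $X=\desc(F)$ for a finite, possibly empty, set $F$. An \emph{embedding} is an isomorphism onto a closed subdigraph. An edge $(u,v)$ \emph{enters} $X$ if $u\notin X$ and $v\in X$; we then call $v$ an \emph{entry vertex} of $X$. A \emph{tail} of $A$ is a closed subdigraph with finite complement.

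A digraph $D$ is \emph{descendant-homogeneous} if each isomorphism between f.g.\ closed subdigraphs is induced by an element of $\Aut(D)$. Its \emph{age} is the class of f.g.\ digraphs which embed in it. If $D$ is descendant-homogeneous and $A\le B$ belong to its age, then every embedding of $A$ in $D$ extends to $B$.

Two vertices $u,v$ are \emph{twins} if $\out(u)=\out(v)$. The \emph{twin number} $\tau(A)\in\N\cup\{\infty\}$ is the supremum of the sizes of the twin classes of $A$. A digraph is \emph{distance transitive} if, for each $s\geq 0$, its automorphism group is transitive on the pairs $(u,v)$ with $d(u,v)=s$. It is \emph{highly arc transitive} if the group is transitive on the $s$-arcs for each $s$.

\section{Amalgamation classes}
\subsection{The Fra\"{\i}ss\'e Theorem}

Consider the following conditions on an isomorphism-closed class $\C$ of f.g.\ digraphs.
\begin{enumerate}
\item[(1)] $\C$ has countably many isomorphism types.
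\item[(2)] Every f.g.\ closed subdigraph of a member of $\C$ is in $\C$.
\item[(3)] Given embeddings $f_i:A\to B_i$ $(i=1,2)$ between members of $\C$, there are $C\in\C$ and embeddings $g_i:B_i\to C$ with $g_1f_1=g_2f_2$.
\item[(4)] If $A\le B$ are in $\C$, the automorphisms of $A$ which extend to $B$ form a subgroup of countable index in $\Aut(A)$.
\end{enumerate}

\begin{theorem}[{\cite[Section 2.1]{AET}}]\label{fraisse}
A non-empty class satisfying {\rm(1)--(4)} is the age of a countable descendant-homogeneous digraph. Two countable descendant-homogeneous digraphs with the same age are isomorphic.
\end{theorem}

If $A\le B_1,B_2$, the \emph{free amalgam} of $B_1$ and $B_2$ over $A$ is their union, made disjoint outside $A$, with no additional edges. Both $B_i$ are closed in it.

We shall work with classes which may fail (1), and so need the following observation.

\begin{lemma}\label{LS}
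Suppose $\C$ satisfies {\rm(2)--(4)}. Any countably many members of $\C$ embed in a single countable descendant-homogeneous digraph whose age is contained in $\C$.
\end{lemma}

\begin{proof}
A countable digraph has countably many f.g.\ closed subdigraphs. With (4), this shows that for $A,B\in\C$ there are countably many embeddings $A\to B$ up to composition with automorphisms of $B$. Composing the $f_i$ in (3) with automorphisms of the $B_i$ does not affect which digraphs $C$ can be used. Thus a countable family in $\C$ requires only countably many further digraphs to witness (2) and (3). Add these, repeat $\omega$ times, and apply Theorem \ref{fraisse} to the resulting class.
\end{proof}

\subsection{The classification result}

Call $\Gamma=\desc(\alpha)$ \emph{self-similar} if it has finite positive out-valency, has no directed cycles, and $\desc(u)\cong\Gamma$ for every $u\in\Gamma$. The descendant set of any vertex transitive digraph of finite positive out-valency without directed cycles is self-similar. A \emph{$\Gamma$-digraph} is a digraph all of whose descendant sets $\desc(u)$ are isomorphic to $\Gamma$. It has no directed cycles, and an isomorphism $\desc(u)\to\desc(v)$ must take $u$ to $v$. Hence a descendant-homogeneous $\Gamma$-digraph $D$ is vertex transitive, and all its twin classes have size $\tau(D)\ge\tau(\Gamma)$.

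The \emph{spheres} of $\Gamma$ are the finite sets $S_s=\{v: d(\alpha,v)=s\}$. We call a self-similar digraph $\Gamma$ \emph{tame} if the number of orbits of $\Aut(\Gamma)$ on $S_s$ is bounded independently of $s$. We call it \emph{branching} if it has two vertices with disjoint descendant sets.

\begin{theorem}\label{main}
Let $\Gamma$ be tame. Then $\tau(\Gamma)$ is finite, and for each $n$ with $\tau(\Gamma)\le n\le\infty$ there is, up to isomorphism, exactly one connected countable descendant-homogeneous $\Gamma$-digraph $D(\Gamma,n)$ with twin number $n$. The non-empty countable descendant-homogeneous $\Gamma$-digraphs are precisely the following:
\begin{enumerate}
\item[{\rm(a)}] the digraphs $D(\Gamma,n)$, if $\Gamma$ is branching;
\item[{\rm(b)}] the disjoint unions of $c$ copies of one $D(\Gamma,n)$, where $1\le c\le\aleph_0$, if $\Gamma$ is not branching.
\end{enumerate}
\end{theorem}

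The theorem of \cite{AET} is the case $\Gamma=T_q$, with $D(T_q,n)$ equal to the digraph called $D_{n+1}$ there. We do not use that case in the proof.

\begin{corollary}\label{dt}
The connected, countable, distance transitive, descendant-homogeneous digraphs with finite positive out-valency and no directed cycles are precisely the $D(\Gamma,n)$ for which $\Aut(\Gamma)$ is transitive on every sphere. There are $\aleph_0$ of them. The highly arc transitive ones are those for which $\Aut(\Gamma)$ is transitive on the $s$-arcs starting at $\alpha$, for every $s$.
\end{corollary}

\begin{proof}
In a descendant-homogeneous digraph the stabilizer of $u$ induces the whole of $\Aut(\desc(u))$. So each transitivity condition on the digraph is equivalent to the stated condition on $\Gamma$, and Theorem \ref{main} applies. By \cite[Theorem 1.1]{AE}, only countably many digraphs are descendant sets of distance transitive digraphs of finite out-valency without directed cycles.
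\end{proof}

Nothing is lost here by excluding cycles. If a vertex and edge transitive digraph has a directed cycle, then every edge lies on one. The descendant sets are then the components, and descendant-homogeneity is automatic.

A self-similar digraph $\Gamma$ is \emph{tree-like} if, for every $u\in\Gamma$,
\begin{enumerate}
\item[(L1)] $\anc(u)$ is finite, and
\item[(L2)] only finitely many edges enter $\desc(u)$.
\end{enumerate}
We shall see that tame digraphs are tree-like. So are all those satisfying conditions (T1), (T2), (T4) of \cite[Section 4.2]{AET}, for which that paper constructs an example. Indeed, (T1) says that all directed paths from $\alpha$ to a given vertex have the same length, and (T4) implies that the entry vertices of $\desc(u)$ lie at bounded distance from $u$.

\begin{theorem}\label{wild}
Let $\Gamma$ be tree-like but not tame. For each $n$ with $\tau(\Gamma)\le n\le\infty$ there are $2^{\aleph_0}$ pairwise non-isomorphic countable descendant-homogeneous $\Gamma$-digraphs with twin number $n$.
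\end{theorem}

\begin{theorem}\label{infinite}
There are $2^{\aleph_0}$ pairwise non-isomorphic countable descendant-homogeneous digraphs, all of twin number $1$, in which every descendant set is the rooted tree $T_\omega$ of out-valency $\aleph_0$.
\end{theorem}

\section{Proof of the main theorem}

Throughout this section $\Gamma$ is self-similar and $G=\Aut(\Gamma)$. The group $G$ fixes $\alpha$, so its orbits on vertices are finite.

\subsection{Tails and ends}\label{ends}

The counting function in the next proof is modelled on one used in \cite[Section 2.1]{AE} when $G$ is transitive on spheres.

\begin{lemma}\label{treelike}
If $\Gamma$ is tame, then it is tree-like.
\end{lemma}

\begin{proof}
Suppose $W=\desc(Gw)$ and $W'=\desc(Gw')$, where $w'\in W$ and $W\setminus W'$ is infinite. Every vertex of $W\setminus W'$ is reached from $Gw$ by a directed path inside $W\setminus W'$. Distance from $\alpha$ increases by at most one along an edge, so $W\setminus W'$ meets all sufficiently large spheres. A descending chain of such sets with $k$ infinite differences therefore gives at least $k$ orbits on some sphere. By tameness we can choose $W=\desc(Gw)$ so that
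\begin{center}
every non-empty, closed, $G$-invariant subset of $W$ is cofinite in $W$.
\end{center}
As $\Gamma\cong\desc(w)\le W$, it suffices to check (L1) and (L2) in $W$. Let $v\in W$.

The set $W\setminus\anc(Gv)$ is closed and invariant. Some vertex of the finite set $Gv$ has no other descendant in $Gv$, and its out-neighbours lie in $W\setminus\anc(Gv)$. So this set is cofinite in $W$, which gives (L1).

For $x\in W$ put $\nu(x)=|Gv\cap\anc(x)|$. This function is bounded and invariant, and does not decrease along edges. So the set on which it attains its maximum is cofinite in $W$. Along an edge entering $\desc(v)$ it increases strictly. Such an edge of $W$ therefore starts at one of finitely many vertices, and (L2) follows.
\end{proof}

From now on in this section $\Gamma$ is tree-like.

\begin{lemma}\label{twins}
The in-valencies in $\Gamma$ are bounded, and so $\tau(\Gamma)$ is finite.
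\end{lemma}

\begin{proof}
Let $F$ be the finite set consisting of $\alpha$ and the entry vertices of the sets $\desc(c)$ for $c\in\out(\alpha)$. A vertex $x\notin F$ lies in some such $\desc(c)$ together with all its in-neighbours. An isomorphism $\desc(c)\to\Gamma$ takes $x$ to a vertex with the same in-valency and fewer ancestors. By induction, every in-valency occurs in $F$. Finally, the members of a twin class have a common out-neighbour.
\end{proof}

Let $A$ be a f.g.\ $\Gamma$-digraph. It is a finite union of closed copies of $\Gamma$, so each vertex has finitely many ancestors. Thus $A$ is locally finite, and for each finite set $F$ the set $A\setminus\anc(F)$ is a tail. Suppose $X\le A$ is entered by only finitely many edges. We use three facts repeatedly.
\begin{enumerate}
\item[(F1)] $X$ is f.g., being generated by its entry vertices and those generators of $A$ which it contains. In particular, tails of $A$ are f.g.
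\item[(F2)] If a tail $A'$ avoids the entry vertices of $X$, then $X\cap A'$ is a union of components of $A'$.
\item[(F3)] An automorphism of $X$ fixing its entry vertices extends to $A$ by the identity on $A\setminus X$. (This device comes from \cite[Section 4.2]{AET}.)
\end{enumerate}
The vertices of $A$ without in-neighbours form a finite generating set. So $\Aut(A)$ has finite orbits, and is a profinite group under pointwise convergence. A subgroup is open if and only if it contains the pointwise stabilizer of a finite set, and it then has finite index.

A \emph{piece} is a f.g.\ digraph which embeds in $\Gamma$. By (L2), the facts above apply to every f.g.\ closed subset of a piece. In particular, the intersection of two such subsets is f.g.

Each tail of a piece $P$ has finitely many components, all infinite. The inverse limit of these sets of components is the space $\Omega(P)$ of \emph{ends} of $P$. It is compact and metrizable, and $\Aut(P)$ acts on it continuously. For f.g.\ $X\le P$, (F2) identifies $\Omega(X)$ with a clopen subset of $\Omega(P)$, which is empty only if $X$ is empty. The map $X\mapsto\Omega(X)$ preserves finite unions and intersections. We abbreviate $\Omega(\desc(v))$ to $\Omega(v)$. These sets form a base for the topology, and
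\[
\Omega(v)=\bigcup_{c\in\out(v)}\Omega(c).
\]
By compactness, given finitely many pairwise disjoint closed subsets of $\Omega(P)$, each component of a sufficiently small tail has ends in at most one of them.

\begin{lemma}\label{orbits}
A tree-like digraph $\Gamma$ is tame if and only if $G$ has finitely many orbits on $\Omega(\Gamma)$.
\end{lemma}

\begin{proof}
Suppose $\xi_1,\dots,\xi_k$ lie in distinct orbits. These orbits are closed. So on deleting the ancestors of a large ball about $\alpha$ we obtain a $G$-invariant tail, no component of which has ends in two of them. Let $Q_i$ be the component with $\xi_i\in\Omega(Q_i)$. The sets $GQ_i$ are disjoint, and each meets all large spheres. So some sphere has at least $k$ orbits. This proves one implication.

For the other, it suffices to fix an end $\xi$, put $I=\{v:\xi\in\Omega(v)\}$, and bound $|I\cap S_s|$ independently of $s$. For then every orbit on $S_s$ meets one of the finitely many sets $I$ belonging to representatives of the orbits on ends.

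By (L1), (L2) and self-similarity there is $N$ with the following property:
\begin{quote}
$(*)$ if $(u,u')$ is an edge, $v\in\desc(u)\setminus\desc(u')$, and $\desc(v)$ meets $\desc(u')$, then $d(u,v)\le N$.
\end{quote}
Indeed, such a $v$ is an ancestor of an entry vertex of $\desc(u')$ in the digraph $\desc(u)$.

The set $I$ is infinite and contains all ancestors of its members, and any two of its members have a common descendant. By K\"onig's Lemma it contains a directed path $x_0x_1\ldots$ with $x_j\in S_j$. Let $v\in I\cap S_s$, and take $j$ maximal with $v\in\desc(x_j)$. By $(*)$ we have $d(x_j,v)\le N$, and so $s\le j+N$.

Now let $y_0\ldots y_s$ be a directed path from $\alpha$ to $v$, and take $i$ maximal with $x_j\in\desc(y_i)$. If $i=s$, then $x_j=v$ and $j=s$. Otherwise $(*)$ gives $d(y_i,x_j)\le N$, so $j\le s+N$. Thus $v$ is at distance at most $N$ from one of the vertices $x_j$ with $|j-s|\le N$. The number of such $v$ is bounded.
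\end{proof}

\subsection{The age of a descendant-homogeneous digraph}

The first lemma shows that, once the twin number is known, finitely many vertices make no difference to embeddability.

\begin{lemma}\label{fill}
Let $D$ be a descendant-homogeneous $\Gamma$-digraph, and $A$ a f.g.\ $\Gamma$-digraph with $\tau(A)\le\tau(D)$. Then every embedding of a tail of $A$ in $D$ extends to $A$.
\end{lemma}

\begin{proof}
Let $f:A'\to D$ be an embedding of a tail $A'\ne A$. As $A\setminus A'$ is finite and has no directed cycles, it contains a vertex $a$ with $\out(a)\subseteq A'$. By induction it suffices to extend $f$ to the tail $A'\cup\{a\}$.

Since $\desc(a)\cong\Gamma$ is in the age of $D$, the restriction of $f$ to $\desc(\out(a))$ extends to an embedding of $\desc(a)$. Therefore
\[
Z=\{z\in D:\out(z)=f(\out(a))\}
\]
is non-empty. It is thus a twin class, of size $\tau(D)$. The members of $Z\cap f(A')$ are the images of the twins of $a$ in $A'$. The twin class of $a$ in $A$ is finite, has size at most $\tau(D)$, and contains $a\notin A'$. So there is $z\in Z\setminus f(A')$. No edge leaves $A'$ or $f(A')$, so $a\mapsto z$ gives the required extension.
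\end{proof}

The next lemma generalizes an observation made for trees in \cite[Section 2.2]{AET}.

\begin{lemma}\label{split}
Let $\Gamma$ be tame and $D$ a countable descendant-homogeneous $\Gamma$-digraph. Every f.g.\ $A\le D$ has a tail whose components are pieces.
\end{lemma}

\begin{proof}
We first show that $X=\desc(a)\cap\desc(b)$ is f.g.\ for all $a,b\in D$. Identify $\desc(a)$ with $\Gamma$. Each $g\in G$ extends to some $\hat g\in\Aut(D)$, and $gX=\desc(a)\cap\desc(\hat gb)$. So $X$ has countably many translates, and its stabilizer $H$ is a closed subgroup of countable index in the compact group $G$. By Baire's theorem $H$ is open, hence of finite index.

By Lemma \ref{orbits}, $H$ has finitely many orbits on $\Omega(\Gamma)$, and each is closed. The $H$-invariant set $\bigcup_{x\in X}\Omega(x)$ is therefore compact, and so equals $\Omega(Y)$ for some f.g.\ $Y\le X$. Every $x\in X\setminus Y$ has a descendant in $Y$, and so is an ancestor of an entry vertex of $Y$ in $\Gamma$. Hence $X\setminus Y$ is finite and $X$ is f.g.

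Let $a_1,\dots,a_r$ generate $A$. An edge of $A$ entering $\desc(a_i)$ lies in some $\desc(a_j)$, where it enters the f.g.\ set $\desc(a_i)\cap\desc(a_j)$. So there are finitely many such edges. By (F2), $A$ has a tail each of whose components lies in some $\desc(a_i)$.
\end{proof}

\begin{proposition}\label{age}
Let $\Gamma$ be tame and $D$ a connected countable descendant-homogeneous $\Gamma$-digraph. The age of $D$ consists of the f.g.\ $\Gamma$-digraphs $A$ such that $\tau(A)\le\tau(D)$ and some tail of $A$ is a piece.
\end{proposition}

\begin{proof}
Every piece embeds in $D$, so all these digraphs are in the age by Lemma \ref{fill}. Conversely, let $A\le D$ be f.g.\ and non-empty. Clearly $\tau(A)\le\tau(D)$.

If $\Gamma$ is branching, it contains any finite number of disjoint closed copies of itself. A finite disjoint union of pieces is then a piece, and Lemma \ref{split} applies.

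If $\Gamma$ is not branching, every vertex of $\Gamma\setminus\desc(u)$ is an ancestor of an entry vertex of $\desc(u)$. So $\desc(u)$ is cofinite in $\Gamma$ for each $u$. It follows that adjacent vertices of $D$ have descendant sets which differ by a finite set. By connectedness, so do any two vertices. Thus $\desc(a)$ is a tail of $A$ for any $a\in A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{treelike} and \ref{twins}, $\Gamma$ is tree-like and $\tau(\Gamma)$ is finite. Proposition \ref{exist} below, whose proof uses nothing from this subsection, gives a countable descendant-homogeneous $\Gamma$-digraph with any twin number $n\ge\tau(\Gamma)$. The components of any such digraph are descendant-homogeneous and have the same twin number. So $D(\Gamma,n)$ exists. It is unique by Proposition \ref{age} and Theorem \ref{fraisse}, and every example is a disjoint union of copies of one $D(\Gamma,n)$.

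Suppose $\Gamma$ is branching. Two vertices in different components would have disjoint descendant sets, so an automorphism would carry them into a single copy of $\Gamma$. This is impossible, and (a) follows.

Suppose $\Gamma$ is not branching. As shown above, any two descendant sets in $D(\Gamma,n)$ meet, so its non-empty f.g.\ closed subdigraphs are connected. In a disjoint union of $c$ copies of $D(\Gamma,n)$, an isomorphism between f.g.\ closed subdigraphs therefore induces a bijection between the finitely many copies which they meet. Extend it on each of these by homogeneity, and match the remaining copies arbitrarily. This proves (b).
\end{proof}

\section{A general construction}

\subsection{Gluing along sets of ends}

In this subsection $\Gamma$ is any tree-like digraph. We construct a class of f.g.\ $\Gamma$-digraphs in which descendant sets may have intersections that are not finitely generated. It yields both the existence statement in Theorem \ref{main} and Theorem \ref{wild}.

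For a piece $P$, call $\Lambda\subseteq\Omega(P)$ \emph{orbital} if it is a union of finitely many orbits of some open subgroup of $\Aut(P)$. The same is then true for every smaller open subgroup. So orbital sets are closed, and intersections and differences of orbital sets are orbital. A nowhere dense orbital set is called \emph{thin}.

\begin{lemma}\label{local}
Let $P$ be a piece and $X\le P$ be f.g. If $\Lambda\subseteq\Omega(P)$ is orbital, then $\Lambda\cap\Omega(X)$ is orbital with respect to $X$.
\end{lemma}

\begin{proof}
The stabilizer of $X$ is open. So $\Lambda$ is a finite union of orbits of an open subgroup $H$ which stabilizes $X$. By (F3), the group induced by $H$ on $X$ is open in $\Aut(X)$.
\end{proof}

For thin $\Lambda\subseteq\Omega(P)$, define the \emph{spine}
\[
\Sigma(\Lambda)=\{v\in P:\Omega(v)\cap\Lambda\ne\varnothing\}.
\]
Its complement is closed in $P$, and each of its vertices has an out-neighbour in it. Since $\Lambda$ is closed and the $\Omega(v)$ form a base,
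\begin{equation}\label{recover}
\Omega(P)\setminus\Lambda=\bigcup_{v\notin\Sigma(\Lambda)}\Omega(v).
\end{equation}
For finite $k\ge1$, the \emph{book} $K(P,\Lambda,k)$ is obtained from $k$ copies of $P$, its \emph{pages}, by identifying the $k$ copies of each vertex outside $\Sigma(\Lambda)$. It is a f.g.\ $\Gamma$-digraph in which the pages are closed. We write $\pi$ for its projection onto $P$. If $\Lambda$ is empty, the pages coincide and the book is $P$.

For f.g.\ $Q\le P$, the set $\pi^{-1}(Q)$ is the book $K(Q,\Lambda\cap\Omega(Q),k)$, by Lemma \ref{local}. If $Q$ runs over the components of a tail of $P$, these books are disjoint and their union is a tail of $K(P,\Lambda,k)$. We refer to this replacement as \emph{refinement}.

A \emph{decomposition} of a digraph is an expression of one of its tails as a disjoint union of finitely many books. Let $\B$ be the class of f.g.\ $\Gamma$-digraphs which have a decomposition. A decomposition of $A$ is \emph{adapted} to $X\le A$ if $X$ meets each book in a union of pages, possibly the empty union. This property is preserved by refinement.

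\begin{lemma}\label{adapt}
Let $A\in\B$ and let $X\le A$ be f.g. Then:
\begin{enumerate}
\item[{\rm(a)}] $A$ has a decomposition adapted to $X$, and $X\in\B$;
\item[{\rm(b)}] only finitely many $b\in A\setminus X$ have $\desc(b)\setminus X$ finite;
\item[{\rm(c)}] the automorphisms of $X$ which extend to $A$ form an open subgroup of $\Aut(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a decomposition, and let $K=K(P,\Lambda,k)$ be one of its books. Then $X\cap K$ is a union of components of a tail of $X$, so it has a finite generating set $x_1,\dots,x_r$. Each $\desc(x_i)$ is the copy of $\desc(\pi x_i)$ in a page containing $x_i$. By (F2), we can refine $K$ using a tail of $P$ whose components are each contained in, or disjoint from, each $\desc(\pi x_i)$. Doing this for every book gives an adapted decomposition. A non-empty union of pages is a book, so $X\in\B$.

For the rest of the proof fix an adapted decomposition, with tail $A'$.

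(b) Let $b\in A'\setminus X$. If its book misses $X$, then so does the infinite set $\desc(b)$. Otherwise $b$ is in the spine of a page not contained in $X$. That spine misses $X$ and contains an infinite directed path from $b$. In both cases $\desc(b)\setminus X$ is infinite.

(c) For each book $K=K(P,\Lambda,k)$ meeting $X$, choose a finite set $F_K\subseteq P$ with three properties: it generates $P$; it contains the projections of all entry vertices of $A'$ which lie in $K$; and its pointwise stabilizer in $\Aut(P)$ preserves $\Lambda$. Suppose $g\in\Aut(X)$ fixes pointwise the finite set $X\setminus A'$ and all the sets $X\cap\pi^{-1}(F_K)$. We show that $g$ extends to $A$.

The map $g$ preserves every page contained in $X$. For each $K$ meeting $X$, choose one such page, and let $g_K\in\Aut(P)$ describe the action of $g$ on it. Then $g_K$ fixes $F_K$ pointwise, so it preserves $\Sigma(\Lambda)$. Extend $g$ to each page of $K$ not contained in $X$ by a copy of $g_K$. These maps agree with $g$ and with each other on the common part $P\setminus\Sigma(\Lambda)$, so they give an automorphism of $K$. On the books missing $X$ use the identity.

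The resulting automorphism of $A'$ fixes all entry vertices of $A'$. By (F3) it extends by the identity to $A$, and this extension agrees with $g$ on $X$.
\end{proof}

\begin{lemma}\label{page}
Let $C\in\B$, let $P\le C$ be a piece, and let $\Lambda\subseteq\Omega(P)$ be thin. Form $C^+$ by adding to $C$ a new copy of $P$, identified with $P$ along $P\setminus\Sigma(\Lambda)$. Then $C^+\in\B$.
\end{lemma}

\begin{proof}
Take a decomposition of $C$ adapted to $P$, and let $K=K(Q,\Lambda_K,k)$ be a book meeting $P$. We claim that $P\cap K$ is a single page. If two pages lie in the piece $P$, their intersection $Q\setminus\Sigma(\Lambda_K)$ is f.g. By (\ref{recover}), the complement of $\Lambda_K$ is then clopen. As $\Lambda_K$ is nowhere dense, it is empty, and the pages coincide. This proves the claim.

Identify this page with $Q$, and put $\Lambda'=\Lambda\cap\Omega(Q)$. The sets $\Lambda'\cap\Lambda_K$, $\Lambda'\setminus\Lambda_K$ and $\Lambda_K\setminus\Lambda'$ are orbital, hence closed, and they are pairwise disjoint. Refine so as to separate them. We may then assume that each book meeting $P$ satisfies
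\[
\Lambda'=\varnothing,\qquad\text{or}\qquad\Lambda_K=\varnothing,\qquad\text{or}\qquad\Lambda'=\Lambda_K.
\]
The union of $K$ with the new copy of $Q$ is, respectively, $K$, $K(Q,\Lambda',2)$ or $K(Q,\Lambda_K,k+1)$. These books, with those missing $P$, form a decomposition of $C^+$.
\end{proof}

\begin{lemma}\label{free}
If $A\le B_1,B_2$ are in $\B$, then the free amalgam of $B_1$ and $B_2$ over $A$ is in $\B$.
\end{lemma}

\begin{proof}
The free amalgam is a f.g.\ $\Gamma$-digraph. Take a decomposition of $B_2$ adapted to $A$, with tail $B_2'$. Then $B_1\cup B_2'$ is a tail of the amalgam, and it suffices to show that this lies in $\B$. We build it from $B_1$ in finitely many steps.

A book missing $A$ is added as a disjoint summand. For a book $K(P,\Lambda,k)$ meeting $A$, identify $P$ with a page contained in $A$. Each page not contained in $A$ meets $B_1$, and the other pages, exactly in $P\setminus\Sigma(\Lambda)$. So these pages can be added one at a time by Lemma \ref{page}.
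\end{proof}

To bound the twin number we identify twins before amalgamating, in the spirit of the construction for trees in \cite{AT}. Put $\B_n=\{A\in\B:\tau(A)\le n\}$.

\begin{proposition}\label{exist}
Let $\tau(\Gamma)\le n\le\infty$. Every member of $\B_n$, and in particular $\Gamma$, embeds in a countable descendant-homogeneous $\Gamma$-digraph with twin number $n$.
\end{proposition}

\begin{proof}
By Lemma \ref{adapt}, $\B_n$ satisfies (2) and (4). For (3), let $A\le B_1,B_2$ be in $\B_n$. Suppose there are $b_i\in B_i\setminus A$ with $\out(b_1)=\out(b_2)\subseteq A$. Then $A\cup\{b_1\}$ and $A\cup\{b_2\}$ are closed and are isomorphic over $A$. Identify them, and take this as the new $A$. Every vertex of $B_1$ absorbed in this way has only finitely many descendants outside the original $A$. So the process stops, by Lemma \ref{adapt}(b).

Now form the free amalgam, which lies in $\B$ by Lemma \ref{free}. Twins $b_1\in B_1\setminus A$ and $b_2\in B_2\setminus A$ would have all their out-neighbours in $A$, which has been excluded. So each twin class lies in $B_1$ or in $B_2$, and the amalgam is in $\B_n$.

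For finite $j\le n$, let $\Gamma_j$ be obtained from $\Gamma$ by replacing $\alpha$ with $j$ twins. As $\Gamma$ has no directed cycles, $\alpha$ has no other twin in $\Gamma$. Hence $\Gamma_j\in\B_n$. Apply Lemma \ref{LS} to the given member of $\B_n$ together with all these $\Gamma_j$. The resulting digraph has its age in $\B_n$, so it is a $\Gamma$-digraph of twin number at most $n$. It contains every $\Gamma_j$, so its twin number is $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wild}]
By Lemma \ref{orbits}, $G=\Aut(\Gamma)$ has infinitely many orbits on $\Omega(\Gamma)$. Suppose one of them contains a set $\Omega(v)$. By Lemma \ref{local}, $\Omega(v)$ is then orbital with respect to $\desc(v)\cong\Gamma$, so $G$ has finitely many orbits after all. Thus every orbit is thin. The orbit space $\Omega(\Gamma)/G$ is therefore a non-empty compact metrizable space without isolated points, and there are $2^{\aleph_0}$ orbits.

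For an orbit $\Lambda$, put $A_\Lambda=K(\Gamma,\Lambda,2)$. A vertex in the spine of one page has an out-neighbour in that spine, so it is not a twin of any vertex in the spine of the other. Hence each twin class lies in one page, and $A_\Lambda\in\B_n$.

The pages of $A_\Lambda$ are the descendant sets of its two vertices without in-neighbours. So an isomorphism $A_\Lambda\to A_{\Lambda'}$ induces an element of $G$ taking $\Sigma(\Lambda)$ to $\Sigma(\Lambda')$. These sets are $G$-invariant, so they are equal, and $\Lambda=\Lambda'$ by (\ref{recover}).

By Proposition \ref{exist}, each $A_\Lambda$ embeds in a countable descendant-homogeneous $\Gamma$-digraph with twin number $n$. A countable digraph embeds only countably many of the $A_\Lambda$, so $2^{\aleph_0}$ isomorphism types arise.
\end{proof}

\subsection{Infinite valency}

When the valency is infinite, a vertex has spare out-neighbours which can be identified with others during amalgamation. This allows us to prescribe the sizes of common out-neighbourhoods.

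\begin{proof}[Proof of Theorem \ref{infinite}]
Let $J\subseteq\N$ be infinite with $0\in J$. Let $\C_J$ consist of the f.g.\ digraphs whose descendant sets are isomorphic to $T_\omega$ and in which, for all distinct vertices $a,b$,
\begin{enumerate}
\item[(i)] $\desc(a)\cap\desc(b)$ is f.g., and
\item[(ii)] $|\out(a)\cap\out(b)|\in J$.
\end{enumerate}
Condition (2) is clear. A f.g.\ closed subset of $T_\omega$ is entered by finitely many edges. By (i), the same holds for any f.g.\ $X\le B\in\C_J$, as we see by looking in the descendant set of each generator of $B$. An automorphism of $X$ fixing its finitely many entry vertices extends by the identity. As $X$ is countable, this gives (4).

For (3), let $A\le B_1,B_2$ be in $\C_J$. Let $E_i$ be the finite set of vertices of $B_i\setminus A$ with an out-neighbour in $A$. Call an out-neighbour $x$ of $b\in E_i$ \emph{spare} if $\desc(x)$ misses $A$ and $(b,x)$ is the only edge of $B_i$ entering $\desc(x)$.

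All but finitely many out-neighbours of $b$ are spare. Indeed, their descendant sets are pairwise disjoint, and only finitely many of them meet the f.g.\ set $\desc(b)\cap A$ or contain an entry vertex of $\desc(b)$. The descendant set of a spare vertex contains no member of $E_i$, and can be entered only from $E_i$. So distinct spare vertices of $B_i$ have disjoint descendant sets.

For each $(b_1,b_2)\in E_1\times E_2$, the set $\out(b_1)\cap\out(b_2)\cap A$ is finite. Choose $r\ge0$ such that its size plus $r$ lies in $J$. Match $r$ spare out-neighbours of $b_1$ with $r$ spare out-neighbours of $b_2$, using different vertices for different pairs. Identify the descendant sets of matched vertices by isomorphisms. This enlarges $A$ to a common f.g.\ closed subdigraph $A^+$ of $B_1$ and $B_2$. Let $C$ be the free amalgam over $A^+$.

We need only check (i) and (ii) for $b_1\in B_1\setminus A^+$ and $b_2\in B_2\setminus A^+$. The set $\desc(b_1)\cap\desc(b_2)$ is the intersection of the f.g.\ subsets $\desc(b_i)\cap A^+$ of $A^+$, so (i) holds. All common out-neighbours lie in $A^+$. There are none unless $(b_1,b_2)\in E_1\times E_2$, and in that case their number is in $J$ by construction. So $C\in\C_J$.

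For $j\in J$, glue two copies of $T_\omega$ along the descendant sets of $j$ out-neighbours of their roots. The result lies in $\C_J$. By Lemma \ref{LS}, all these digraphs embed in a countable descendant-homogeneous digraph $D_J$ with age contained in $\C_J$. The set of values of $|\out(a)\cap\out(b)|$ for distinct $a,b\in D_J$ is exactly $J$. So $\tau(D_J)=1$, and different sets $J$ give non-isomorphic digraphs.
\end{proof}

\subsection{Examples and further remarks}

The digraphs $\Gamma(\Sigma,k)$ of \cite[Section 5]{A} have automorphism groups transitive on spheres, so Theorem \ref{main} applies to them. For any branching tame $\Gamma$ satisfying (T1), (T2) and (T4), the example constructed in \cite[Section 4]{AET} is $D(\Gamma,\infty)$.

Tameness does not imply (T1). Add to $T_q$ an edge from each vertex to each of its grandchildren. In the resulting self-similar digraph, each sphere other than $S_0$ consists of two levels of the tree, so it has at most two orbits. The simplest non-branching example is the directed ray $T_1$. Here $D(T_1,n)$ is the tree with out-valency $1$ and in-valency $n$.

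The case covered by Theorem \ref{wild} occurs already with out-valency $3$. Let $\Gamma$ be the Cayley digraph of the monoid $\langle a,b,c\mid ac=bc\rangle$, with edges from $w$ to $wa$, $wb$ and $wc$. Two words represent the same element exactly when they differ only in letters $a,b$ standing immediately before a $c$. It follows that length is well defined and the monoid is left cancellative, so $\Gamma$ is self-similar and satisfies (L1). It also follows that $wx$ is not an entry vertex of $\desc(w)$ when $x$ has length at least $2$, which gives (L2).

Among the out-neighbours of $w$, only $wc$ shares no out-neighbour with either of the other two. So automorphisms preserve the positions of the letter $c$ in a word. There are therefore at least $2^s$ orbits on $S_s$, and $\Gamma$ is not tame.

\begin{remark}
Theorems \ref{main} and \ref{wild} show that a tree-like $\Gamma$ belongs to exactly $\aleph_0$ countable descendant-homogeneous digraphs if it is tame, and to $2^{\aleph_0}$ otherwise. They do not cover self-similar digraphs which are not tree-like, such as the quadrant $\N^2$ with its two families of unit edges. By Lemma \ref{treelike}, such a digraph is never tame. We do not know whether the twin number can be a complete invariant of the connected examples for a $\Gamma$ of this kind which admits at least one example.
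\end{remark}

\end{document}
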